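\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{cite}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\route}{\mathrm{route}}
\newcommand{\resp}{\mathrm{resp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof that Tiny Groups Suffice Against Byzantine Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaiyeola, Patron, Saia, Young and Zhou showed that groups of $O(\log\log n)$ members can protect an open system of $n$ participants from an attacker who holds a small constant share of the computational power. Almost all groups stay good, and almost all searches succeed, through polynomially many joins and departures. Their proof maintains two overlays at once, tracks the errors that each epoch passes to the next, and needs a protocol for spreading global random strings.

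We obtain the same guarantees without these devices, by simplifying the construction so that a single overlay is rebuilt in each epoch and inherits no errors. The proof is self-contained and uses only the Chernoff, Markov and union bounds. It preserves the cost bounds, and it applies to every constant share below $1/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An open distributed system cannot choose its participants, or \defn{IDs}, and some of them will be Byzantine. The usual remedy is to replace each vertex of an overlay network by a \defn{group} of IDs and to filter messages by voting. With $\Theta(\log n)$ members per group, every group can be given a good majority. Jaiyeola et al.~\cite{tiny} showed that $O(\log\log n)$ members are enough, if participation is paid for by proof-of-work (PoW) and a small fraction of the groups may fail.

Why is this hard to prove? A single snapshot of the system is easy to analyze. The obstacles appear over time:
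\begin{enumerate}[label=(\roman*)]
\item {\it Inherited Errors.} New groups are assembled by searching through old ones. Some searches fail, and the damage can compound.
\item {\it Withheld IDs.} If the topology depends on the IDs, the adversary can shape it by revealing only some of its own.
\item {\it Pre-Computation.} Puzzles need fresh randomness, but there is no broadcast channel to deliver it.
\end{enumerate}

Each obstacle receives its own treatment in~\cite{tiny}. We remove (ii) by holding the topology fixed, and we settle both (i) and (iii) with one observation: {\bf if two IDs search for the same {\boldmath$O(\log n/\log\log n)$} random keys, then with high probability most of the keys are reached by both}. The groups at those keys introduce the two IDs to each other. They also supply the randomness with which each ID checks the other's work.

\subsection{Defining $\varepsilon$-Robustness}

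We use the definitions of~\cite{tiny}. An ID is \defn{good} if it follows the protocol, and \defn{bad} otherwise. Let $\beta$ be the adversary's share of the computational power, and let $\delta>0$ be a constant. A group is \defn{good} if it starts with $\Theta(\log\log n)$ members, at most a $(1+\delta)\beta$-fraction of them are bad, and it keeps a good majority throughout its life. A system of $n$ groups is \defn{$\varepsilon$-robust} if some $(1-\varepsilon)n$ groups have good majorities and can route securely among themselves.

\head{What exactly is reproved?} The main theorem of~\cite{tiny} says that a certain construction achieves $1/\poly(\log n)$-robustness under churn. We prove its guarantees, and the accompanying cost bounds, for a leaner construction. We use no lemma from~\cite{tiny}, and we make no claim about the two-overlay protocol given there.

\head{How does the construction differ?} The vertices of the input graph are fixed public points rather than the current IDs. The system size $n$, which is constant in the model, is therefore a public parameter. A puzzle solution admits its finder to a random group, and each ID searches from a home group instead of leading a group of its own.

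\subsection{Related Work}

\noindent{\bf Tolerating Byzantine Faults via Groups.} Groups of logarithmic size have a long history; see, for example,~\cite{fiatsaia,awerbuch}. The closest work to ours is~\cite{tiny}. From it we take the group graph, its blue and red coloring, the congestion argument of Lemma~\ref{lem:routes}, and the plan of rebuilding in every epoch. Its analysis treats the colors of different groups, and the failures of searches in two overlays, as independent. The independence that we use holds by construction.

Placing groups on a fixed virtual topology is a known idea~\cite{fiatsaia,spartan}. In Elastico~\cite{elastico} and OverChain~\cite{overchain}, a puzzle solution determines the solver's group and a directory introduces the members. We borrow both ideas. Those systems use larger groups and rely on broadcast or on a blockchain, whereas our directory is the previous overlay.

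Redundant routes~\cite{castro} and intersecting random quorums~\cite{quorums} are standard tools. Groups whose members are known only up to a common honest core appear in~\cite{schneider}. Joining two vertices through a random third follows the approach of~\cite{dppu}.

\head{Computational Puzzles.} Pre-computation can be prevented by building puzzles from challenges that other participants have just issued~\cite{sybilcontrol,ad,kms}. We use this idea with only $O(\log n)$ challenges per puzzle. Solver and verifier need not agree on all of them.

\subsection{Our Model and Preliminaries}\label{sec:model}

The model is that of~\cite{tiny}, with its conventions on timing and computation made explicit. Fix constants $\beta,\delta>0$ with $(1+\delta)\beta<1/2$, and let $n$ be sufficiently large. \defn{With high probability} (w.h.p.) means with probability at least $1-n^{-c'}$, for any desired constant $c'$.

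\head{The Adversary.} Time proceeds in synchronous steps. A message takes one step, and its recipient knows the \defn{name} (address) of the sender. One adversary runs all bad IDs, reads all messages and may invent new names. It does not see the private random choices of good IDs.

Computational power is measured in evaluations of a random oracle $h$~\cite{oracle}. A good ID makes one evaluation per step, and the adversary makes at most $\beta n$. As in~\cite{backbone}, testing a claim ``$h(z)=y$'' is free, as is all other local computation. As in~\cite{tiny}, hash values are real numbers in $[0,1)$. A uniform real that has not yet been drawn is guessed with probability zero, and we ignore such events.

\head{Joins and Departures.} Time is cut into \defn{epochs} of $T\ge\ln^2 n$ steps.\footnote{The choice suggested in~\cite{tiny} is $T>n$.} Each epoch has between $(1-\beta)n$ and $n$ good IDs. Each of them, whether new or continuing, \defn{joins} by working through the second half of the preceding epoch. It may then depart at any time, subject to the churn bound of~\cite{tiny}: within an epoch, no group loses more than a $(1/2-(1+\delta)\beta)$-fraction of its good members.

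We also keep two assumptions described in the appendices of~\cite{tiny}. A joining ID is put in contact with $O(\log n/\log\log n)$ current groups, chosen independently and uniformly at random. The overlay of the first epoch comes from a trusted set-up.

\head{Input Graph.} We are given a graph $H$ on a set $V$ of $n$ vertices, with properties P1--P4 of~\cite{tiny}. P2 concerns load balancing and is not needed. The others give the following.
\begin{description}[leftmargin=5pt]
\item{\it P1 -- Search.} Each key $x\in[0,1)$ has a responsible vertex $\resp(x)$. From each $s\in V$, the search algorithm follows a path $\route(s,x)$ to $\resp(x)$ that has at most $D=O(\log n)$ vertices.\footnote{If the algorithm is randomized, we regard its coins as part of the key.}
\item{\it P3 -- Links.} Every degree is at most $\poly(\log n)$.
\item{\it P4 -- Congestion.} For uniform $s$ and $x$, each vertex lies on $\route(s,x)$ with probability at most $C=O(\log^c n/n)$, where $c$ is a constant.
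\end{description}
Resources are identified with their keys. A construction that has these properties w.h.p.\ for random IDs, such as Chord~\cite{chord}, is simply run once on $n$ public random points. These come from a second hash function that plays no part in the puzzles. Any ID can then work out neighbors and routes in $H$ locally.

\smallskip
We need one concentration result.

\begin{theorem}[Chernoff Bounds~\cite{dp}]\label{thm:chernoff}
Let $X$ be a sum of independent indicator variables, and let $0<\gamma\le1$. If $E[X]\le\mu$, then $\Pr(X\ge(1+\gamma)\mu)\le e^{-\gamma^2\mu/3}$. If $E[X]\ge\mu$, then $\Pr(X\le(1-\gamma)\mu)\le e^{-\gamma^2\mu/2}$.
\end{theorem}

\subsection{Overview and Our Main Result}

Section~\ref{sec:static} lists three properties of an overlay that make most searches succeed. Section~\ref{sec:dynamic} uses such an overlay to link up the next one, given tickets that certify membership in the new groups. Section~\ref{sec:pow} supplies the tickets by PoW and completes the proof of the following.

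\begin{theorem}\label{thm:main}
Let $H$ satisfy P1--P4, let the adversary have at most a $\beta$-fraction of the computational power for a constant $\beta<1/2$, and let $k\ge1$ be any constant. There is a construction with $n$ groups of size $O(\log\log n)$ for which, w.h.p., the following hold throughout any polynomial number of joins and departures.
\begin{itemize}[leftmargin=12pt]
\item All but a $1/\ln^k n$ fraction of the groups are good.
\item All but an $O(1/\ln^k n)$ fraction of the groups, and of the good IDs, can successfully search for all but a $1/\ln^k n$ fraction of the resources.
\end{itemize}
Moreover, the system is $(1/\ln^k n)$-robust.
\end{theorem}

\begin{corollary}\label{cor:cost}
Suppose that $H$ has constant average degree, as in~\cite{d2b,viceroy,naorwieder}. Then:
\begin{itemize}[leftmargin=12pt]
\item An all-to-all exchange in a good group takes $O((\log\log n)^2)$ messages.
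\item Routing through good groups takes $O(D(\log\log n)^2)$ messages.
\item A good ID keeps $O((\log\log n)^2)$ overlay links in expectation.
\end{itemize}
\end{corollary}

\section{The Static Case}\label{sec:static}

We first consider a single epoch. Set
\[
\lambda=\frac1{\ln^k n},\qquad \rho=\frac{\lambda^2}{nC},\qquad d=d_0\ln\ln n,
\]
where the constant $d_0$ is chosen in Lemma~\ref{lem:lottery}. Every route contains a vertex, so $nC\ge1$ and $\rho\le\lambda^2$. By P4, $\rho\ge1/\poly(\log n)$.

\subsection{The Group Graph}

A \defn{group graph} assigns a group $G_v$ to each $v\in V$. A good member of a group is \defn{loyal} if it stays until the epoch ends.

Each good ID has a \defn{home} vertex. It \defn{watches} its home, every $v$ for which it is a good member of $G_v$, and the neighbors in $H$ of every such $v$. For each watched vertex it keeps a list of names. Throughout the paper, any list with more than $2d$ names is replaced by the empty list.

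A list is \defn{faithful} to $v$ if it contains every loyal member of $G_v$ and nothing outside $G_v$. Two faithful lists may disagree about bad members, and we never need them to agree.

For the analysis, each vertex is colored \defn{blue} or \defn{red}. We will maintain three properties.
\begin{itemize}[leftmargin=10pt]
\item {\it S1.} If $v$ is blue, then $G_v$ is good and has at most $2d$ members. More than $d/2$ of them are loyal, and fewer than $d/2$ are bad.
\item {\it S2.} At most $\rho n$ vertices are red.
\item {\it S3.} Every good ID has a faithful list for each blue vertex that it watches.
\end{itemize}

\head{Relaying.} A message travels along a walk $v_0,v_1,\dots$ in $H$, one hop per step, and is labeled with the walk and its position on it. A member of $G_{v_i}$ \defn{adopts} the message if more than $d/2$ IDs on its list for $v_{i-1}$ have sent it. It then sends the message to everyone on its list for $v_{i+1}$.

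\head{Performing a Search.} To search from $s$ for $x$, an ID $w$ sends a request to its list for $s$. The members of $G_s$ relay the request along $\route(s,x)$. Each member of $G_{\resp(x)}$ that adopts it answers with the names on its own list for $\resp(x)$. These names are relayed back to $G_s$ and on to $w$, which applies the same rule for adoption. Each name is voted on separately, although names sent together share one message.

The result of the search is the list of names that $w$ has adopted after $2D$ steps. The search \defn{succeeds} if this list is faithful to $\resp(x)$.

\subsection{Analysis}

Call a walk \defn{blue} if all of its vertices are blue.

\begin{lemma}\label{lem:relay}
Assume S1 and S3. On a blue walk, a message sent by all loyal members of the first group is adopted by all loyal members of the last. A message adopted by a good member of the last group was sent by a good member of the first. Consequently, a search succeeds if its route is blue and the searcher's list for the starting vertex is faithful.
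\end{lemma}
\begin{proof}
Consider one hop, from $v$ to $v'$. If all loyal members of $G_v$ send a message, then by S1 and S3 each loyal member of $G_{v'}$ receives it from more than $d/2$ IDs on its list, and adopts it. Conversely, the list for $v$ held by a good member of $G_{v'}$ has fewer than $d/2$ bad names. So anything that this member adopts was sent by a good member of $G_v$. The first two claims follow by induction, and the same reasoning covers the final hop to a searcher $w$.

In a search, the request reaches all loyal members of the first group, and hence all loyal members of $G_{\resp(x)}$. Their lists all contain every loyal member of $G_{\resp(x)}$, so these names reach $w$. Any name that $w$ adopts was on a good member's list for $\resp(x)$, so it lies in $G_{\resp(x)}$.
\end{proof}

Call a vertex $s$ \defn{strong} if $\route(s,x)$ is blue for all but a $\lambda$-fraction of the keys $x$. A strong vertex is itself blue.

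\begin{lemma}\label{lem:routes}
Assume S2. For uniform $s$ and $x$, $\route(s,x)$ is blue with probability at least $1-\lambda^2$. All but $\lambda n$ vertices are strong.
\end{lemma}
\begin{proof}
By P4, the route meets a red vertex with probability at most $\rho n\cdot C=\lambda^2$. The second claim is Markov's inequality.
\end{proof}

\section{The Dynamic Case}\label{sec:dynamic}

We now use the current group graph to link up the groups $G'_v$ of the next epoch. For the moment, assume that joining IDs can earn and verify \defn{tickets}. A ticket for $v$ bears a name, and tickets have two properties.
\begin{itemize}[leftmargin=10pt]
\item {\it T1.} Each good member of $G'_v$ holds a ticket for $v$, bearing its name, that every good joining ID accepts.
\item {\it T2.} If a good joining ID accepts a ticket for $v$, then the ID named on it belongs to $G'_v$.
\end{itemize}

\subsection{Building the New Group Graph}

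\noindent{\bf Preliminaries.} Let $L=\lceil K\ln n/\ln\ln n\rceil$, for a constant $K$ chosen later. Each vertex $a$ has $L$ \defn{rendezvous keys} $x_{a,1},\dots,x_{a,L}$. They come from the second hash function, so they are public, independent and uniform.

By the bootstrapping assumption, a joining ID $w$ receives independent uniform \defn{bootstrap vertices} $s_{w,1},\dots,s_{w,L}$. With each comes a list, which is faithful if the vertex is blue. The home of $w$ is $s_{w,1}$. Until its epoch begins, $w$ searches from there using its bootstrap list.

\head{Consulting a Vertex.} To \defn{consult} $a$, the ID $w$ searches the current graph from $s_{w,i}$ for $x_{a,i}$, for each $i\le L$ in parallel. This yields $L$ lists. The IDs on them are $w$'s \defn{clerks} for $a$.

\head{Joining.} All good joining IDs $w$ carry out the following phases on a common timetable, in the second half of the epoch.
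\begin{enumerate}[leftmargin=16pt]
\item {\it Earn.} $w$ earns tickets. They determine its groups, and so the vertices that it will watch.
\item {\it Deposit.} For each $v$ for which it has a ticket, $w$ consults $v$ and sends the ticket to its clerks for $v$.
\item {\it Collect.} For each $v$ that it will watch, $w$ consults $v$ and asks its clerks for the deposited tickets for $v$.
\item {\it Verify.} $w$ verifies these tickets. The names on those that it accepts form its new list for $v$.
\end{enumerate}
A good clerk keeps deposits until the epoch ends and hands them to anyone who asks. When the epoch ends, the old graph is discarded.

\subsection{Analysis}

An index $i$ is \defn{clean} for $(w,a)$ if $\route(s_{w,i},x_{a,i})$ is blue. By Lemma~\ref{lem:relay}, $w$'s $i$th list is then faithful to the blue vertex $\resp(x_{a,i})$, which does not depend on $w$. Everything rests on the following property.
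\begin{itemize}[leftmargin=18pt]
\item[$(\star)$] For every good joining ID $w$ and every $a\in V$, more than $3L/4$ indices are clean for $(w,a)$.
\end{itemize}
It implies that, for any good joining IDs $u,w$ and any $a$, more than $L/2$ indices are clean for both $(u,a)$ and $(w,a)$.

\begin{lemma}\label{lem:star}
Fix a coloring that satisfies S2. Over the choice of rendezvous keys and bootstrap vertices, $(\star)$ fails with probability at most $n^{2-K/2+o(1)}$.
\end{lemma}
\begin{proof}
Fix $w$ and $a$. The $L$ pairs $(s_{w,i},x_{a,i})$ are independent and uniform. By Lemma~\ref{lem:routes}, each index fails to be clean with probability at most $\lambda^2\le(\ln n)^{-2}$. So at least $L/4$ indices fail with probability at most
\[
2^L(\ln n)^{-L/2}\le n^{-K/2+o(1)}.
\]
There are at most $n^2$ pairs $(w,a)$.
\end{proof}

\begin{lemma}\label{lem:link}
Suppose that the current graph satisfies S1, S3 and $(\star)$, that T1 and T2 hold, and that the new graph satisfies S1. Then the new graph satisfies S3.
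\end{lemma}
\begin{proof}
Let a good joining ID $u$ watch $v$, and let $w$ be a good member of $G'_v$. Some index $i$ is clean for both $(u,v)$ and $(w,v)$. Any loyal member of $G_{\resp(x_{v,i})}$ is then a clerk for both IDs, and it passes $w$'s ticket to $u$. By T1, $u$ accepts the ticket. Thus $u$'s list contains every good member of $G'_v$, and by T2 it contains nothing outside $G'_v$. If $v$ is blue in the new graph, then $|G'_v|\le2d$, so the list is not discarded.
\end{proof}

Note that $v$ may have been red in the current graph. This is why errors are not inherited.

\section{Computational Puzzles}\label{sec:pow}

It remains to provide tickets that satisfy T1 and T2, and groups that satisfy S1 and S2.

\subsection{Generating and Verifying a Ticket}

\noindent{\bf Challenges.} At the midpoint of the epoch, each current good ID draws a uniform real, its \defn{nonce}. For the rest of the epoch it reveals the nonce on request.

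To \defn{read} a vertex $a$, a joining ID consults $a$ and asks each clerk for its nonce, keeping at most one answer per clerk. Its \defn{reading} is $R=(R_1,\dots,R_L)$, where $R_i$ is the set of answers from the $i$th list. Readings $R$ and $R'$ \defn{match} if $|R_i\cap R'_i|>d/2$ for more than $L/2$ indices $i$.

\head{The Lottery.} All communication needed to join takes $O(D)$ steps. This leaves $M=(1-o(1))T/2$ steps for hashing. Let $p=d/(nM)$. Partition $[0,1)$ into one interval for each set $A\subseteq V$, of length $p^{|A|}(1-p)^{n-|A|}$. A value $y$ \defn{hits} the vertices of the set whose interval contains it. Thus a uniform value hits each vertex independently with probability $p$. Most values hit nothing.

A good joining ID $w$ first reads its home $a$, and obtains $R$. It then makes $M$ \defn{attempts}. In each, it evaluates $h$ on
\[
z=(w,a,R,\sigma),
\]
with a new uniform real $\sigma$. If $h(z)$ hits $v$, then $(z,h(z))$ is a ticket for $v$. The name $w$ is part of the input, so a stolen ticket is useless.

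\head{Ticket Verification.} An ID $u$ accepts $((w,a,R,\sigma),y)$ as a ticket for $v$ if $y=h(w,a,R,\sigma)$, the value $y$ hits $v$, and $R$ matches $u$'s own reading of $a$.

\head{The New Groups.} An input is \defn{fresh} if $h$ is first evaluated on it in the second half of the current epoch. Define $G'_v$ to be the set of IDs named in fresh inputs whose values hit $v$, whether or not the adversary reveals them. The good members of $G'_v$ are the good IDs that hit $v$ with their own attempts. All other members are counted as bad.

The trusted set-up runs this same lottery to form the first groups, and hands out random homes and faithful lists.

\subsection{Analysis}

\begin{lemma}\label{lem:ticket}
If the current graph satisfies S1, S3 and $(\star)$, then T1 and T2 hold.
\end{lemma}
\begin{proof}
For T1, let $u$ and $w$ be good joining IDs, and let $a$ be the home of $w$. More than $L/2$ indices $i$ are clean for both $(u,a)$ and $(w,a)$. For each such $i$, both readings contain the nonces of all loyal members of $G_{\resp(x_{a,i})}$. These nonces are distinct, and there are more than $d/2$ of them. So the readings match, and $u$ accepts $w$'s tickets.

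For T2, suppose that $u$ accepts $(z,y)$ as a ticket for $v$, where $z=(w,a,R,\sigma)$. Let $R'$ be $u$'s reading of $a$. We have $|R_i\cap R'_i|>d/2$ for more than $L/2$ indices, and by $(\star)$ one such index $i$ is clean for $(u,a)$. Fewer than $d/2$ elements of $R'_i$ came from bad members. Hence $R_i$ contains the nonce of a good ID.

That nonce was drawn at the midpoint of the epoch, so $h(z)$ was not evaluated earlier. On the other hand, the ticket quotes $h(z)$ correctly, so $h(z)$ was evaluated before $u$ verified it. Thus $z$ is fresh, and $w\in G'_v$.
\end{proof}

\head{Coloring the Vertices.} Draw the values of $h$ on fresh inputs in advance, as a \defn{table} of independent uniform reals. The table has $n$ ordinary rows of $M$ cells, and one adversarial row of $\lfloor\beta nT/2\rfloor$ cells. The attempts of the $j$th good joining ID are answered from the $j$th ordinary row. The adversary's new inputs are answered, in order, from its row. Each attempt is a new input because of $\sigma$, and no cell is used twice, so this simulates the random oracle exactly. The table is independent of the rendezvous keys and of all bootstrap vertices.

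Say that a row hits $v$ if one of its cells does. Let $g^+_v$ be the number of ordinary rows that hit $v$, and let $g^-_v$ be the number among the first $\lceil(1-\beta)n\rceil$ of them. Let $b_v$ be the number of adversarial cells that hit $v$. Whatever the adversary does, $G'_v$ has between $g^-_v$ and $g^+_v$ good members and at most $b_v$ bad ones.

Since $(1-\beta)(\frac12+\beta)=\frac12+\beta(\frac12-\beta)>\frac12$, we can fix a constant $0<\eta\le1/3$ such that
\begin{equation}\label{eq:eta}
\frac{1+\eta}{1-\eta}\le1+\delta,\qquad (1-\eta)(1-\beta)(\tfrac12+\beta)>\tfrac12 .
\end{equation}
Color $v$ blue in the new graph if
\begin{equation}\label{eq:blue}
\begin{gathered}
g^-_v\ge(1-\eta)(1-\beta)d,\qquad g^+_v\le(1+\eta)d,\\
b_v\le(1+\eta)\beta d,
\end{gathered}
\end{equation}
and red otherwise. The coloring depends on the table alone.

\begin{lemma}\label{lem:lottery}
The new graph satisfies S1. If $d_0$ is a large enough constant, it satisfies S2 with probability at least $1-e^{-\rho n/6}$.
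\end{lemma}
\begin{proof}
Let $v$ be blue, and apply \eqref{eq:eta} and \eqref{eq:blue}. The group has at most $(1+\eta)(1+\beta)d\le2d$ members. At most $(1+\delta)\beta d<d/2$ of them are bad. By the churn bound, at least $(\frac12+\beta)g^-_v>d/2$ are loyal, so the group keeps a good majority. Its initial fraction of bad members is at most
\[
\frac{(1+\eta)\beta}{(1-\eta)(1-\beta)+(1+\eta)\beta}\le\frac{(1+\eta)\beta}{1-\eta}\le(1+\delta)\beta .
\]
This proves S1.

An ordinary row hits $v$ with probability $1-(1-p)^M=(1-o(1))d/n$. So $g^-_v$, $g^+_v$ and $b_v$ are binomial variables whose means are, up to factors $1\pm o(1)$, equal to $(1-\beta)d$, $d$ and $\beta d$. By Theorem~\ref{thm:chernoff}, $v$ is red with probability at most
\[
3e^{-\Omega(\eta^2\beta d)}=3(\ln n)^{-\Omega(\eta^2\beta d_0)}.
\]
Since $\rho\ge1/\poly(\log n)$, this is at most $\rho/2$ for a large enough $d_0$.

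Each cell hits different vertices independently, so the colors are independent. Theorem~\ref{thm:chernoff}, with $\mu=\rho n/2$ and $\gamma=1$, now gives S2.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every epoch involves joins, so a polynomial number of events spans at most $n^\kappa$ epochs, for some constant $\kappa$. Set $K=2(\kappa+c'+3)$. The coloring of each epoch is independent of the rendezvous keys and bootstrap vertices, and hence of the homes. In each epoch, we exclude three events.
\begin{enumerate}[label=(\alph*),leftmargin=18pt]
\item S2 fails. By Lemma~\ref{lem:lottery}, this has probability at most $e^{-\rho n/6}$.
\item S2 holds but $(\star)$ fails. By Lemma~\ref{lem:star}, this has probability at most $n^{-\kappa-c'-1+o(1)}$.
\item S2 holds, but more than $2\lambda n$ good IDs of this epoch, or more than $2\lambda n$ good joining IDs, have homes that are not strong. By Lemma~\ref{lem:routes} and Theorem~\ref{thm:chernoff}, this has probability at most $2e^{-\lambda n/3}$.
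\end{enumerate}
By a union bound, with probability at least $1-n^{-c'}$ none of them ever occurs. Then S1, S2 and $(\star)$ hold in every epoch. Property S3 holds in the first epoch by the set-up. If it holds in one epoch, then Lemma~\ref{lem:ticket} gives T1 and T2, and Lemma~\ref{lem:link} gives S3 in the next. So S3 holds in every epoch too.

By S1 and S2, all but $\rho n\le\lambda n$ groups are good. By Lemma~\ref{lem:relay}, searches from a strong vertex succeed for all but a $\lambda$-fraction of the keys. All but $\lambda n$ vertices are strong, and by (c) all but $4\lambda n$ good IDs have strong homes. This proves both guarantees.

Finally, let $s$ and $t$ be strong. For all but a $2\lambda$-fraction of the keys $x$, the walk that follows $\route(s,x)$ and then $\route(t,x)$ backwards is blue. By Lemma~\ref{lem:relay}, it carries messages securely from $G_s$ to $G_t$. Hence the system is $\lambda$-robust.
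\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
A good group has $O(d)$ members, and a list has at most $2d$ names. So an exchange within a group, or one hop of a route, takes $O(d^2)$ messages.

Let $\Delta$ be the average degree of $H$. A good ID hits each vertex with probability at most $Mp=d/n$, so it watches at most $1+(1+\Delta)d$ vertices in expectation. It keeps at most $2d$ links for each of them.
\end{proof}

\noindent{\bf What does joining cost?} An ID makes one consultation for its challenge, at most two per watched vertex, and one per ticket that it verifies. A consultation consists of $L$ searches. Joining therefore takes $\poly(\log n)$ messages in expectation, plus at most one consultation for each spurious ticket that the adversary sends. Bootstrap lists, readings and deposits are temporary, and are dropped when the epoch ends.

\section{Conclusion and Future Work}

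The guarantees of~\cite{tiny} follow from a lottery, a congestion bound and the intersection property $(\star)$. The last of these both links the new groups and certifies that work is recent, so neither a second overlay nor a global random string is needed.

Two questions remain for this approach. Can the fixed topology be resized, so that the population may vary polynomially? Can the random bootstrap groups, which we assume as~\cite{tiny} does, be supplied by the overlay itself?

\end{document}
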